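# Minimal energy local systems and middle convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu's minimal energy local systems on a punctured sphere include the irreducible unitary local systems, the rigid ones, and the supra-maximal representations of Deroin and Tholozan. We classify them. An irreducible local system with elliptic local monodromy has minimal energy if and only if it is obtained from a unitary local system by middle convolutions and rank one twists. There is no restriction on the rank or the number of punctures, and no genericity assumption. For elliptic local monodromy, this extends Katz's theorem on rigid local systems to character varieties of every dimension. It follows that Wu's compact components are unitary character varieties, compatibly with the action of the mapping class group. The proof is a wall-crossing argument on a weighted projective line.

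## 1. Introduction

Let $D=\{x_1,\dots,x_n\}\subset\mathbb P^1$ and let $C=(C_1,\dots,C_n)$ be conjugacy classes in $\mathrm{GL}_r(\mathbb C)$. We write $\chi(C)$ for the relative character variety of $\mathbb P^1\setminus D$, and $\chi^{\rm irr}(C)$ for the smooth variety of irreducible local systems with local monodromy $C$. We call $C$ *elliptic* if every $C_i$ meets $\mathrm U(r)$.

Suppose that $C$ is elliptic and that $\mathbb V\in\chi^{\rm irr}(C)$ underlies a polarizable complex variation of Hodge structure ($\mathbb C$-VHS). The tangent space at $\mathbb V$ then has a Hodge structure $\bigoplus_p\mathbb H^{p,1-p}$. Following Wu [Wu], we say that $\mathbb V$ has *minimal energy* if only $\mathbb H^{1,0}$ and $\mathbb H^{0,1}$ can be nonzero.

Wu showed that if $\chi(C)=\chi^{\rm irr}(C)\neq\emptyset$, then such local systems exist and form compact components of real forms of $\chi(C)$. He also showed that in positive genus they are all unitary. In genus zero they often have unbounded monodromy. We determine what they are in this remaining case.

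### 1.1. Main results

A *Katz transform* is a finite composite of twists by unitary rank one local systems and middle convolutions with unitary parameters (see Section 3.1). Katz transforms are invertible on non-rigid irreducible local systems. They keep $D$ fixed and usually change the rank.

**Theorem 1.1.** *Let $C$ be elliptic. A local system $\mathbb V\in\chi^{\rm irr}(C)$ has minimal energy if and only if some Katz transform takes it to an irreducible unitary local system. The transform can be chosen to depend only on $C$.*

When $\chi^{\rm irr}(C)$ is a point, this follows from Katz's theorem that rigid local systems reduce to rank one. Katz's algorithm lowers the rank, and it stops once the local data reach the fundamental region of a root system. For Theorem 1.1 one must in general raise the rank, in a way that depends on the arguments of the eigenvalues.

**Theorem 1.2.** *Let $C$ be elliptic with $\chi(C)=\chi^{\rm irr}(C)\ne\emptyset$, and let $Y\subseteq\chi(C)$ be the minimal energy locus. There are elliptic classes $C'$ of some rank $r'$ and an isomorphism of varieties*
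$$\chi(C)\xrightarrow{\ \sim\ }\chi^{\rm irr}(C'),$$
*equivariant for the pure mapping class group, which maps $Y$ onto the whole relative $\mathrm U(r')$-character variety with local monodromy $C'$. In particular, $Y$ is diffeomorphic to a smooth projective moduli space of stable parabolic bundles, and is connected and simply connected.*

Thus the topology and the mapping class group dynamics of these components reduce to the case of compact groups.

The main step is Theorem 5.1, which concerns parabolic bundles. The weights for which semistable parabolic bundles of a given type exist form a polytope. We show that for an imaginary root, the polytopes of all its Weyl translates, moved back by the Weyl group, cover the entire space of weights.

### 1.2. History and motivation

Compact components for noncompact groups were found by Benedetto and Goldman [BG] on the four-punctured sphere. Deroin and Tholozan [DT] constructed them for $\mathrm{PSL}_2(\mathbb R)$ and any number of punctures. Tholozan and Toulisse [TT] did so for $\mathrm{SU}(p,q)$ and other Hermitian groups. Wu [Wu] gave a uniform source of such components. He also proved that for generic $C$ and $n>5r^2-25$ their Hodge filtrations have at most two steps.

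Apart from Katz's theorem [Kat], the only earlier cases of our results that we know are in rank two. For $n=4$, Cantat and Loray [CL] identified the Benedetto–Goldman components with $\mathrm{SU}(2)$-character varieties by Okamoto transformations. Lam, Landesman and Litt [LLL] used middle convolution to relate Deroin–Tholozan representations to unitary local systems of rank $n-2$; see also [BrM, §2.2]. This corresponds to one step of our construction (Example 6.1).

We use Schofield's theory of general representations [Sco], in the form given by Crawley-Boevey for weighted projective lines [CB2]. The first step of Proposition 4.2 is an analogue of the refinement theorem of Derksen and Weyman for quivers [DW], with a different proof. Crossing a wall by reflecting in a rigid object is familiar from the work of Bayer and Macrì on K3 surfaces [BaM]. The new difficulty is a wall at which neither destabilizing factor is rigid. We cross it with a partial Coxeter transformation (Proposition 4.3).

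### 1.3. Structure of the paper

Section 2 recalls parabolic sheaves, and Section 3 relates middle convolution to minimal energy. Sections 4 and 5 contain the main argument and use no Hodge theory. We deduce Theorems 1.1 and 1.2 in Section 6.

## 2. Parabolic sheaves

For the facts recalled here, see [GL, CB2, CB3]. Fix positive integers $p_1,\dots,p_n$. A *bundle* will mean a vector bundle $E$ on $\mathbb P^1$ with flags
$$E_{x_i}=E_{i0}\supseteq E_{i1}\supseteq\dots\supseteq E_{ip_i}=0.$$
Bundles are the torsion-free objects in the category of coherent sheaves on a weighted projective line. We call the objects of this category *sheaves*. The category is hereditary, and every sheaf is the direct sum of a bundle and a torsion sheaf. There is an autoequivalence $\tau$ with
$$\operatorname{Ext}^1(M,N)\cong\operatorname{Hom}(N,\tau M)^*.$$
For a bundle $E$, the space $\operatorname{Hom}(E,\tau E)$ consists of the strongly parabolic Higgs fields.

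Let $K$ be the Grothendieck group, with its nondegenerate Euler form $\langle\ ,\ \rangle$. Put $(u,v)=\langle u,v\rangle+\langle v,u\rangle$ and $q(u)=\langle u,u\rangle$. The class $\delta$ of an ordinary point satisfies $\langle u,\delta\rangle=-\langle\delta,u\rangle=\operatorname{rk}u$. The orbifold degree, normalized by $\deg\delta=1$, is positive on nonzero torsion sheaves.

The quotient $\Gamma=K/\mathbb Z\delta$ is the root lattice of the star-shaped graph with legs of lengths $p_i-1$. We write $\bar u$ for the image of $u$ in $\Gamma$. For a bundle, its coordinates are $\operatorname{rk}E$ and the $\dim E_{ij}$. The form $q$ is positive definite on the rank zero part of $\Gamma$.

A *brick* is a nonzero sheaf with only scalar endomorphisms. A brick without self-extensions is *exceptional*. Let $\widehat W$ be the group generated by the reflections
$$s_e(u)=u-(u,e)e$$
in the classes $e$ of exceptional sheaves. It fixes $\delta$. Each $\bar e$ is a real root [CB3], and all simple roots occur, so $\widehat W$ maps onto the Weyl group of $\Gamma$. It acts on linear functions by $w\theta=\theta\circ w^{-1}$.

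The *fundamental region* consists of the nonzero $\alpha\ge0$ in $\Gamma$ with connected support and $(\alpha,\epsilon_i)\le0$ for all simple roots $\epsilon_i$. Its Weyl translates are the positive imaginary roots.

**Lemma 2.1** (Kac [Kac]). *Let $\alpha$ lie in the fundamental region, and let $\alpha=\beta+\gamma$ with $\beta,\gamma\geq0$ nonzero. Then $(\beta,\gamma)\le0$. Equality implies that $\beta\in\mathbb Q\alpha$ and $q(\alpha)=0$.*

*Proof.* Put $t_i=\beta_i/\alpha_i$ on the support of $\alpha$. Then
$$(\beta,\gamma)=\sum_i(\alpha,\epsilon_i)\,\alpha_it_i(1-t_i)-\sum_{\text{edges }ij}\alpha_i\alpha_j(t_i-t_j)^2.\qquad\square$$

### 2.1. General sheaves

The stack of sheaves of class $v$, if nonempty, is smooth and irreducible of dimension $-q(v)$. Write $u\hookrightarrow v$ if every sheaf of class $v$ has a subsheaf of class $u$. Having a subsheaf of class $u$ is a closed condition. Hence there are sheaves of class $v$ whose subsheaves all have classes $u\hookrightarrow v$. We call these sheaves *general*.

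The stack of sheaves of class $v$ equipped with a subsheaf of class $u$ has dimension $-q(v)+\langle u,v-u\rangle$. Therefore
$$u\hookrightarrow v\quad\Longrightarrow\quad\langle u,v-u\rangle\ge0.\tag{2.1}$$

### 2.2. Stability

Let $\theta:K\to\mathbb R$ be additive with $\theta(\delta)>0$. A sheaf $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(U)\le0$ for all subsheaves $U$. It is *$\theta$-stable* if the inequality is strict for $0\ne U\ne M$. A class is $\theta$-semistable if some sheaf of that class is, or equivalently if a general one is. This is a closed convex condition on $\theta$.

The subsheaves of a fixed sheaf $M$ have finitely many images in $\Gamma$, and their degrees are bounded above. We will often use the following consequence.

> **(F)** All but finitely many classes of subsheaves of $M$ are negative for every function in some neighbourhood of $\theta$.

The $\theta$-semistable sheaves form a *wide* subcategory $\mathcal S(\theta)$, meaning one closed under kernels, cokernels and extensions. By (F), its objects have finite length.

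If $\theta(\delta)=1$, there are real numbers $a_{ij}$ such that for a bundle $E$ of ordinary degree $d$,
$$\theta(E)=d+\sum_{i,j}a_{ij}\dim(E_{i,j-1}/E_{ij}).\tag{2.2}$$
They are unique up to adding constants $c_i$ with $\sum c_i=0$. They need not increase with $j$.

We call $\theta$ *generic* if $\ker\theta\subset K$ has rank one. Suppose that $\theta$ is generic and $E\neq0$ is a $\theta$-semistable bundle. Then $\theta$ is positive on the nonzero torsion quotients of $E$. Applied to elementary modifications at $x_i$, this says that the $a_{ij}$ occurring in $E$ increase strictly with $j$ and lie in an interval of length less than $1$. This condition depends only on $[E]$. So for bundles of that class, $\theta$-(semi)stability is the usual parabolic (semi)stability.

Finally, for $v$ of positive rank we put
$$H_v=\{\theta:\ \theta(\delta)=1,\ \theta(v)=0\}.$$

## 3. Middle convolution and minimal energy

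### 3.1. Katz transforms

Let $\zeta\in\mathrm U(1)^n$ and $\lambda=\prod\zeta_i$. Given a local system on $\mathbb P^1\setminus D$, divide its monodromy at $x_i$ by $\zeta_i$, which creates scalar monodromy at an auxiliary point. Apply Katz's functor $\mathrm{MC}_\lambda$, and divide by the $\zeta_i$ again. We denote this operation by $R_\zeta$; for $\lambda\neq1$ it is the functor of [CB1, Theorem 3.2]. A Katz transform is a composite of such operations and unitary rank one twists. We use four known properties.

- **(K1)** If $\rho$ is a representation on $V$, then $R_\zeta(\rho)$ is a quotient of a representation $C_\zeta(\rho)$ of the free group on $V^n$. The generators commute on the kernel of the quotient map. The functor $C_\zeta$ is exact, and its matrices depend continuously on $(\zeta,\rho)$. All this is visible in the formulas of [DR] and [CB1, §3].
- **(K2)** On non-rigid irreducible local systems, $R_\zeta$ is a bijection with inverse $R_{\zeta^{-1}}$, and it is a twist if $\lambda=1$. It gives isomorphisms of varieties $\chi^{\rm irr}(C)\to\chi^{\rm irr}(C')$ which commute with the pure braid group [Kat; DR, §§3–5].
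- **(K3)** If an irreducible local system underlies a polarizable $\mathbb C$-VHS, then so does its image under $R_\zeta$ [DS, Proposition 3.1.1].
- **(K4)** An irreducible rigid local system with elliptic local monodromy has a Katz transform which is unitary of rank one [Kat; CB1, §4].

Let $v$ be the class of a bundle $E$ and let $\theta\in H_v$. Put $\xi_{ij}=\exp(-2\pi\sqrt{-1}\,a_{ij})$. We write $\chi^{\rm irr}(v,\theta)$ for $\chi^{\rm irr}(C)$, where $C_i$ is semisimple and has the eigenvalues $\xi_{ij}$ with multiplicities $\dim(E_{i,j-1}/E_{ij})$. It is well defined up to a twist.

Suppose that the $\xi_{ij}$ are distinct for each $i$ and that this variety is nonempty. Then it has pure dimension $2-2q(v)$, and $\bar v$ is a positive root [CBS, Theorem 1.8 and Lemma 8.3]. In the other direction, any class of positive rank whose image is a root is the class of a bundle [CB1, §1].

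**Lemma 3.1.** *Let $\bar v$ be a positive imaginary root and let $w\in\widehat W$. For generic $\theta\in H_v$ there is a Katz transform*
$$\chi^{\rm irr}(v,\theta)\xrightarrow{\ \sim\ }\chi^{\rm irr}(wv,w\theta).$$
*It is a composite of a fixed number of operations $R_\zeta$, whose parameters are fixed Laurent monomials in the $\xi_{ij}$.*

*Proof.* No class in $\ker\theta\subset\mathbb Qv$ has $q=1$, so $\theta$ is non-integral on every lift of a real root. In particular the $\xi_{ij}$ are distinct for each $i$, and $\prod_i\xi_{i1}\ne1$. A simple reflection on a leg only reorders the eigenvalues. The reflection at the central vertex is realized by $R_\zeta$ with $\zeta_i=\xi_{i1}$, which transforms the eigenvalues by Laurent monomials [CB1, Theorem 3.2]. Now write the image of $w$ as a word in the simple reflections. $\square$

The next lemma lets us pass to special parameters.

**Lemma 3.2.** *Let $\rho_m$ be non-rigid irreducible matrix representations converging to $\rho$, and let $\zeta_m\to\zeta$. Suppose that $\rho$ has a non-rigid irreducible subquotient $\mathbb V$. After passing to a subsequence and choosing bases, $R_{\zeta_m}(\rho_m)$ converges to a representation having $R_\zeta(\mathbb V)$ as a subquotient.*

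*Proof.* We may assume that the kernels of $C_{\zeta_m}(\rho_m)\to R_{\zeta_m}(\rho_m)$ converge in a Grassmannian to a subspace $Z$. It is invariant in $C_\zeta(\rho)$, and the generators commute on it. So its composition factors have rank one. By exactness, $R_\zeta(\mathbb V)$ is a subquotient of $C_\zeta(\rho)$. It is irreducible of rank at least two, so it is a subquotient of the limit $C_\zeta(\rho)/Z$. $\square$

### 3.2. The minimal energy locus

Let $C$ be elliptic. Nonabelian Hodge theory [Si, BB] gives a homeomorphism from $\chi^{\rm irr}(C)$ to a smooth moduli space $\mathcal M$ of stable strongly parabolic Higgs bundles. Unitary local systems correspond to zero Higgs field, and polarizable $\mathbb C$-VHS correspond to $\mathbb C^\times$-fixed points. At a fixed point, $\mathbb H^{p,1-p}$ is the weight $p$ subspace of the tangent space, and $\dim\mathbb H^{p,1-p}=\dim\mathbb H^{1-p,p}$ [Wu, §4].

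**Lemma 3.3.** *Let $C$ and $C'$ be elliptic.*

1. *A Katz transform $\chi^{\rm irr}(C)\to\chi^{\rm irr}(C')$ identifies the minimal energy loci.*
2. *If $\chi^{\rm irr}(C)$ is connected and has a unitary point, then all its minimal energy points are unitary.*

*Proof.* The fixed locus is smooth with tangent space $\mathbb H^{0,1}$. So, as Wu observes, a point has minimal energy exactly when the $\mathbb C$-VHS locus has half the ambient dimension there. Part (1) is trivial in the rigid case, and otherwise follows from (K2) and (K3).

For (2), let $Y$ be the fixed component through a minimal energy point. There are no negative weights along $Y$, so its attracting set is Zariski open by the Białynicki-Birula theorem. The locus $U$ where the underlying parabolic bundle is stable is open and nonempty. Since $\mathcal M$ is irreducible, these open sets meet. A point $(E,\varphi)\in U$ flows to $(E,0)\in U$. So $Y\cap U$ is nonempty, hence dense in $Y$, and the Higgs field vanishes on it. It therefore vanishes on $Y$. $\square$

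### 3.3. Connectedness

The dimension count below follows those of Kac and Crawley-Boevey. For (3.1) on ordinary curves, see [Sch, §3].

**Proposition 3.4.** *Let $\bar v$ be a positive imaginary root, let $\theta\in H_v$ be generic, and suppose that $\chi^{\rm irr}(v,\theta)\ne\emptyset$. Then this variety is connected. If $q(v)=0$, then $v$ is primitive in $K$.*

*Proof.* Write $v=kv_0$ with $k>0$ and $\ker\theta=\mathbb Zv_0$. Suppose that $k=1$. Choose the same number of eigenvalues at each puncture, strictly between $0$ and $\operatorname{rk}v$. Their product is never $1$, so the variety is connected by [HLR, Theorem 5.1.1].

Let $k\ge2$. By Lemma 3.1 we may assume that $\bar v$ is in the fundamental region. If $q(v)=0$, the index of rigidity is zero, and the only relations among the eigenvalues of the above kind come from multiples of $v_0$. Kostov proved that such semisimple data admit no irreducible local system when $k\geq2$ [Ko, Theorem 15]. So $q(v)<0$.

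Consider the stack $\mathcal N(u_1,\dots,u_l)$ of bundles $E$ with a nilpotent endomorphism $f$ such that $[\ker f^j/\ker f^{j-1}]=u_j$. We claim that
$$\dim\mathcal N(u_1,\dots,u_l)\le-\textstyle\sum_jq(u_j).\tag{3.1}$$
Put $F=\ker f$, and let $f'$ be the induced endomorphism of $E'=E/F$. Then $f$ induces an injection $\ker f'\to F$. For fixed $(E',f')$, such injections form a stack of dimension at most $-\langle u_1-u_2,u_1\rangle$. The injection determines, by pushout, the restriction to $\operatorname{im}f'$ of the extension $0\to F\to E\to E'\to0$. The ways of extending it to $E'$ form a torsor under the stack of extensions of $\operatorname{coker}f'$ by $F$, which has dimension $-\langle u_2,u_1\rangle$. These data determine $(E,f)$. The two dimensions add up to $-q(u_1)$, so (3.1) follows by induction.

By the Riemann–Hilbert correspondence, our local systems are the irreducible logarithmic connections on bundles of class $v$ whose residues preserve the flags and act by $a_{ij}$ on $E_{i,j-1}/E_{ij}$. They form a smooth stack of pure dimension $1-2q(v)$. On a fixed $E$, the connections with these residues, if there are any, form an affine space of dimension
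$$\dim\operatorname{Hom}(E,\tau E)=\dim\operatorname{End}(E)-q(v).$$
Bricks form an irreducible stack of dimension $-q(v)$, if any exist. So at most one component meets the preimage of the bricks. It suffices to show that the preimage of the non-bricks has smaller dimension. For this we show that the pairs $(E,g)$, where $E$ admits a connection and $g\in\operatorname{End}(E)$ is not scalar, form a stack of dimension less than $1-q(v)$.

Decompose $E$ into the $s$ generalized eigenspaces of $g$. Each inherits a connection, so by the residue theorem their classes are multiples $k_1v_0,\dots,k_sv_0$. The classes $u_j$ in (3.1) are classes of bundles, so Lemma 2.1 applies to them. If $s=1$, the nilpotent part of $g$ is nonzero, and the dimension is at most $1-\sum q(u_j)<1-q(v)$. If $s\ge2$, it is at most $s-\sum k_i^2q(v_0)<1-k^2q(v_0)$. $\square$

## 4. Splittings

Write $M\perp N$ if $\operatorname{Hom}(M,N)=\operatorname{Ext}^1(M,N)=0$, and define the wide subcategories $M^\perp$ and ${}^\perp N$ accordingly. Objects of $N^\perp$ are semistable for $\langle N,\cdot\rangle$, and objects of ${}^\perp N$ are semistable for $-\langle\cdot,N\rangle$. So both categories have finite length when $\operatorname{rk}N>0$. An *exceptional sequence* is a sequence of exceptional sheaves with $E_j\perp E_i$ for $j>i$.

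**Definition 4.1.** A *splitting* is a pair $(\mathcal B,\mathcal C)$, where $\mathcal B$ is the wide subcategory generated by an exceptional sequence, $\mathcal C=\mathcal B^\perp$, and both contain sheaves of positive rank.

A splitting gives a semiorthogonal decomposition of the derived category into admissible subcategories. Hence $\mathcal B={}^\perp\mathcal C$ and $K=K(\mathcal B)\oplus K(\mathcal C)$. Both categories have finite length and finitely many simple objects. Applying the left adjoint of either inclusion to a suitable sum of very negative line bundles gives a projective generator. Thus both are module categories of finite-dimensional hereditary algebras.

We write $\tau_{\mathcal B}$ and $\tau_{\mathcal C}$ for their Auslander–Reiten translations. These are left exact, and the inverse translations are right exact. If $X\in\mathcal B$ has no projective summand, then $\langle X,\cdot\rangle=-\langle\cdot,\tau_{\mathcal B}X\rangle$ on $K(\mathcal B)$, and likewise for $\mathcal C$. An object is *sincere* if every simple object of its category is one of its composition factors.

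**Proposition 4.2.** *Let $\theta$ be generic, let $M\neq0$ be a $\theta$-semistable bundle, and let $N$ be a sheaf of positive rank. Suppose that $M'\perp N$ for every $\theta$-semistable bundle $M'$ of class $[M]$. Then there is a splitting with $M$ sincere in $\mathcal B$ and $N$ sincere in $\mathcal C$.*

*Proof.* *Step 1: a splitting with $M$ sincere.* We first show that all the bundles $M'$ have the same composition factors in ${}^\perp N$, with the same multiplicities. Any two of them lie in a family of semistable bundles over a smooth connected curve $T$. By Langton's theorem for parabolic bundles [MS, §3], we may take $T$ projective.

The family defines a Fourier–Mukai functor $\Psi$ on $D^b(T)$. Its right adjoint kills $N$, because $\Psi(\mathcal O_t)\perp N$ for every $t\in T$. So all cohomology sheaves of objects in the image of $\Psi$ lie in ${}^\perp N$. We obtain a homomorphism
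$$K_0(T)\to K_0({}^\perp N).$$
The target is free abelian, while $[\mathcal O_t]-[\mathcal O_{t'}]$ lies in the divisible group $\operatorname{Pic}^0(T)$. Hence all fibres have the same class in $K_0({}^\perp N)$, as claimed.

Let $\mathcal B$ be the Serre subcategory of ${}^\perp N$ generated by these composition factors. It is a hereditary length category, so it is equivalent to the category of nilpotent representations of its Ext-quiver $Q$ [Ga]. Let $d$ be the dimension vector of $M$. The nilpotent representations of dimension $d$ give an algebraic family of sheaves, with the same isomorphisms, which contains every $M'$. The $M'$ form an open substack of the sheaves of class $[M]$. Therefore
$$\dim\operatorname{Nil}(Q,d)-\dim\mathrm{GL}_d\ \ge\ -q(M)\ =\ \dim\operatorname{Rep}(Q,d)-\dim\mathrm{GL}_d.$$
So every representation of dimension $d$ is nilpotent. All entries of $d$ are positive, so $Q$ has no loops or oriented cycles. The simple objects of $\mathcal B$ can thus be ordered into an exceptional sequence, and $N\in\mathcal B^\perp$.

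*Step 2: making $N$ sincere.* Among the splittings with $M$ sincere in $\mathcal B$ and $N\in\mathcal C$, choose one with $K(\mathcal B)$ of maximal rank. Suppose that a simple object $S$ of $\mathcal C$ is not a composition factor of $N$. Let $E$ be its projective cover and $I$ its injective hull in $\mathcal C$.

The sheaf $P=\tau^{-1}I$ is exceptional, and $P^\perp={}^\perp I$ by Serre duality. In particular $P\perp\mathcal B$. So $\mathcal B$ and $P$ generate the first half $\mathcal B'$ of a larger splitting. The second half $\mathcal C'=\mathcal C\cap{}^\perp I$ consists of the objects of $\mathcal C$ in which $S$ does not occur. Hence $N\in\mathcal C'$ and $E\in{}^\perp\mathcal C'=\mathcal B'$.

By maximality, $M$ is not sincere in $\mathcal B'$. So $\operatorname{Hom}(P',M)=0$ for some indecomposable projective $P'$ of $\mathcal B'$. Since $M$ is sincere in $\mathcal B$, this gives $P'\perp\mathcal B$, which forces $P'\cong P$. But
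$$\operatorname{Ext}^1(P,E)\cong\operatorname{Hom}(E,I)^*\ne0,$$
so $P$ is not projective in $\mathcal B'$. This is a contradiction. $\square$

Call a $\theta$-semistable sheaf $M$ *$\theta$-homogeneous* if every subsheaf $U$ with $\theta(U)=0$ has class in $\mathbb Q[M]$. The next proposition reverses the direction of orthogonality between two non-rigid classes while keeping them semistable.

**Proposition 4.3.** *Let $\ker\theta$ have rank two, and let $(\mathcal B,\mathcal C)$ be a splitting. Let $M_1\in\mathcal B$ and $M_2\in\mathcal C$ be sincere and $\theta$-semistable, with classes $v_1,v_2$ satisfying $q(v_i)\le0$. Then there is $w\in\widehat W$ such that $wv_1$ and $wv_2$ are classes of $w\theta$-homogeneous sheaves and $\langle wv_2,wv_1\rangle=0$.*

*Proof.* Since $v_1$ and $v_2$ span $\ker\theta$ rationally,
$$\ker\theta\cap K(\mathcal B)\subset\mathbb Qv_1,\qquad\ker\theta\cap K(\mathcal C)\subset\mathbb Qv_2.\tag{4.1}$$

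*Step 1: positivity.* Let $I\ne0$ be injective in $\mathcal B$. By sincerity there is a nonzero map $M_1\to I$. Its image has $\theta\ge0$, and its cokernel is a shorter injective. By induction $\theta(I)\ge0$. An indecomposable injective has $q=1$, so (4.1) shows that $\theta(I)>0$. Dually, $\theta(P)<0$ for every nonzero projective $P$ of $\mathcal C$. In particular, $M_1$ has no injective summand in $\mathcal B$, and $M_2$ has no projective summand in $\mathcal C$.

As $\mathcal B\perp\mathcal C$, we can write
$$\theta=\langle x,\cdot\rangle-\langle\cdot,y\rangle,\qquad x\in K(\mathcal B)_{\mathbb R},\quad y\in K(\mathcal C)_{\mathbb R}.$$
In the bases of simple objects, the coordinates of $x$ are the numbers $\langle x,I\rangle=\theta(I)$, and those of $y$ are the numbers $\langle P,y\rangle=-\theta(P)$, with $I$ and $P$ indecomposable. So all these coordinates are positive.

*Step 2: the element $w$.* Let $e_1,\dots,e_k$ be the classes of an exceptional sequence generating $\mathcal B$, and put $w=s_{e_k}\cdots s_{e_1}$. Then for $z\in K$ and $b\in K(\mathcal B)$,
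$$wz-z\in K(\mathcal B),\qquad\langle wz,b\rangle=-\langle b,z\rangle.\tag{4.2}$$
Indeed, $\langle s_{e_i}z,e_i\rangle=-\langle e_i,z\rangle$. The earlier reflections preserve $\langle e_i,\cdot\rangle$, and the later ones preserve $\langle\cdot,e_i\rangle$. From (4.2) we get $\langle wv_2,wv_1\rangle=0$ and
$$w\theta=-\langle\cdot,x+y\rangle.$$
Pairing with $K(\mathcal B)$ and $K(\mathcal C)$ also shows that $wv_1$ and $wv_2$ are the classes of
$$N_1=\tau_{\mathcal B}^{-1}M_1,\qquad N_2=\tau^{-1}\tau_{\mathcal C}M_2.$$

*Step 3: $N_1$ is homogeneous.* Let $U\subseteq N_1$ be any subsheaf. By heredity $\operatorname{Ext}^1(U,\mathcal C)=0$. Hence $\langle U,y\rangle\ge0$, with equality only if $U\in{}^\perp\mathcal C=\mathcal B$.

Let $U'$ be the smallest subobject of $N_1$ in $\mathcal B$ that contains $U$. By minimality $\operatorname{Hom}(U'/U,\mathcal B)=0$, so $\langle U'/U,x\rangle\le0$. Projective summands of $U'$ pair nonnegatively with $x$. Therefore
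$$\langle U,x\rangle\ge\langle U',x\rangle\ge-\langle x,\tau_{\mathcal B}U'\rangle=-\theta(\tau_{\mathcal B}U')\ge0,$$
where the last inequality holds because $\tau_{\mathcal B}U'\subseteq M_1$. Thus $(w\theta)(U)\le0$. If equality holds, then $w^{-1}[U]\in\ker\theta\cap K(\mathcal B)$, so $[U]\in\mathbb Q\,wv_1$.

*Step 4: $N_2$ is homogeneous.* The quotients of $N_2$ are the sheaves $\tau^{-1}R$ with $R=\tau_{\mathcal C}M_2/U$, and
$$(w\theta)(\tau^{-1}R)=\langle x+y,R\rangle.$$
By heredity $\operatorname{Ext}^1(\mathcal B,R)=0$. Hence $\langle x,R\rangle\ge0$, with equality only if $R\in\mathcal C$.

Let $U'$ be the largest subsheaf of $U$ lying in $\mathcal C$, and put $R'=\tau_{\mathcal C}M_2/U'$. Then $\operatorname{Hom}(\mathcal C,U/U')=0$, and $\tau_{\mathcal C}^{-1}R'$ is a quotient of $M_2$. So
$$\langle y,R\rangle\ge\langle y,R'\rangle\ge-\langle\tau_{\mathcal C}^{-1}R',y\rangle=\theta(\tau_{\mathcal C}^{-1}R')\ge0.$$
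Thus $(w\theta)(\tau^{-1}R)\geq 0$. If equality holds, then $\tau^{-1}R\perp\mathcal B$. By (4.2) this gives $w^{-1}[\tau^{-1}R]\in K(\mathcal C)$, and by (4.1) we get $[\tau^{-1}R]\in\mathbb Q\,wv_2$. $\square$

## 5. Crossing walls

Our goal in this section is the following covering theorem.

**Theorem 5.1.** *Let $v\in K$ be such that $\bar v$ is a positive imaginary root, and let $\theta\in H_v$. There are $w\in\widehat W$ and generic $\theta^{(m)}\in H_v$ converging to $\theta$ such that $wv$ is $w\theta^{(m)}$-semistable for all $m$. In particular, $wv$ is $w\theta$-semistable.*

We move to $\theta$ along a segment, and change $w$ each time semistability is about to fail. The starting point is near Schofield's canonical weight [Sco].

**Lemma 5.2.** *If $v$ is primitive and $\bar v$ is in the fundamental region, then $v$ is semistable for a nonempty open set of functions in $H_v$.*

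*Proof.* Put $r=\operatorname{rk}v$ and $\kappa=(\langle v,\cdot\rangle-\langle\cdot,v\rangle)/2r\in H_v$. A general sheaf of class $v$ is a bundle. Let $u$ be the class of a nonzero proper saturated subsheaf of it. By (2.1) and Lemma 2.1,
$$2r\kappa(u)=(u,v-u)-2\langle u,v-u\rangle\le0.$$
If equality holds, then $u\in\mathbb Qv+\mathbb Q\delta$ and $\kappa(u)=0$. So $u\in\mathbb Qv$, which contradicts primitivity. Hence $\kappa(u)\le-1/2r$.

For $\theta\in H_v$, the difference $\theta(u)-\kappa(u)$ depends only on $\bar u$, which takes finitely many values. So $\theta(u)<0$ for all these $u$ when $\theta$ is near $\kappa$. Moreover $\kappa\ge0$ on torsion sheaves. Moving slightly towards $\deg-\frac{\deg v}{r}\operatorname{rk}$, we find an open set of such $\theta$ that are positive on nonzero torsion sheaves. For these it suffices to test saturated subsheaves. $\square$

**Lemma 5.3.** *Let $a$ and $b$ be classes of $\theta$-homogeneous sheaves with $\langle a,b\rangle=0$ and $m=-\langle b,a\rangle>0$. Suppose that $q(a)$, $q(b)$ and $q(a)+q(b)$ are all at most $m$. If $\eta:K\to\mathbb R$ is additive and $\eta(b)=-\eta(a)>0$, then $a+b$ is $(\theta+s\eta)$-semistable for small $s>0$.*

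*Proof.* Put $v=a+b$. This class is $\theta$-semistable. By (F), it suffices to exclude a class $u\hookrightarrow v$ with $\theta(u)=0$ and $\eta(u)>0$. Such a class occurs as a subsheaf of the direct sum of the two homogeneous sheaves. So $u=\lambda a+\nu b$ with $0\le\lambda<\nu\le1$. Then
$$\langle u,v-u\rangle=\nu(1-\lambda)\left(\frac\lambda\nu\,q(a)+\frac{1-\nu}{1-\lambda}\,q(b)-m\right).$$
Both fractions lie in $[0,1)$, so the hypotheses make this negative. This contradicts (2.1). $\square$

**Proposition 5.4.** *Let $v$ be primitive of positive rank with $q(v)\le0$. Let $\theta\in H_v$ have kernel $\Lambda$ of rank two. Let $\eta$ vanish on $v$ and $\delta$, but not on $\Lambda$. Suppose that for small $s>0$ the class $v$ is semistable for $\theta-s\eta$ but not for $\theta+s\eta$.*

*Then there is $w\in\widehat W$ such that $wv$ is $w(\theta+s\eta)$-semistable for small $s>0$, and at least one of the following holds.*

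1. *Some $u\in\Lambda\setminus\mathbb Qv$ satisfies $q(u)\le1$ and $2q(v)\le(u,v)\le0$.*
2. *We have $w=s_e$, where $e\in\Lambda$ is the class of an exceptional sheaf and $(e,v)>0$.*

*Proof.* For large $c$, the function $\ell=\deg+c\operatorname{rk}$ is positive on the nonzero objects of $\mathcal S=\mathcal S(\theta)$, because $|\deg-\theta|$ is bounded on bundles by a multiple of the rank. So the slopes $\mu=\eta/\ell$ and $-\mu$ have Harder–Narasimhan filtrations in $\mathcal S$. Since $\Lambda$ has rank two, objects of $\mathcal S$ have the same slope exactly when their classes are proportional.

*Step 1: filtrations have two steps.* Let $N\in\mathcal S$ be a bundle which is a brick and is general in its class. Suppose that it is not $\mu$-semistable, and let $N_1,\dots,N_k$ be its Harder–Narasimhan factors, with $N_1\subset N$. We claim that
$$k=2,\qquad\langle N_1,N_2\rangle=0>\langle N_2,N_1\rangle,\tag{5.1}$$
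and that $N_1$ and $N_2$ are sincere in the two halves of a splitting if $\operatorname{rk}N_2>0$.

Put $N'=N_2\oplus\dots\oplus N_k$. As $\operatorname{Hom}(N_1,N/N_1)=0$, (2.1) gives $\langle N_1,N'\rangle=0$. If $N'$ is torsion, the classes of $N_2,\dots,N_k$ lie in the rank one group $\Lambda\cap\ker(\operatorname{rk})$, so $k=2$.

Otherwise put $\theta'=\theta+s(\eta-\mu(N_1)\ell)$, with $s>0$ small and chosen so that $\theta'$ is generic. By (F), $N_1$ is $\theta'$-semistable, and $\theta'$ is negative on all nonzero subsheaves of $N'$. So every $\theta'$-semistable bundle of class $[N_1]$ has no nonzero map to $N'$, and hence lies in ${}^\perp N'$. Proposition 4.2 gives a splitting in which $N_1$ and $N'$ are sincere. The classes of $N_2,\dots,N_k$ lie in the rank one group $\Lambda\cap K(\mathcal C)$, so again $k=2$.

Finally, $N$ is a brick, so $\operatorname{Hom}(N_2,N_1)=0$ and $\operatorname{Ext}^1(N_2,N_1)\ne0$. This proves the claim. The same argument applies with $-\mu$ in place of $\mu$.

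*Step 2: the two factors.* Let $M$ be general of class $v$. It lies in $\mathcal S$. For suitable small $s>0$ the kernel of $\theta-s\eta$ is $\mathbb Zv$, so $M$ is stable for this function. Thus $M$ is a brick and a bundle. By (F), it is not $\mu$-semistable. Let $M_1,M_2$ be its factors, with classes $v_1,v_2$. Then
$$\eta(v_1)>0>\eta(v_2),\qquad\langle v_1,v_2\rangle=0,\qquad m:=-\langle v_2,v_1\rangle>0.$$
Since $\operatorname{Hom}(M,M_1)=\operatorname{Hom}(M_2,M)=0$, we also have $q(v_i)\le m$.

The alternating forms $\langle a,b\rangle-\langle b,a\rangle$ and $\eta(a)\ell(b)-\eta(b)\ell(a)$ on $\Lambda$ are proportional. Evaluating at $(v_1,v_2)$ shows that the ratio is positive. Hence (5.1) cannot occur for $-\mu$. It follows that a general $\mu$-stable bundle in $\mathcal S$ is also $(-\mu)$-semistable, and so is $\theta$-homogeneous. Torsion objects of $\mathcal S$ are homogeneous too, since their classes are all proportional.

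Replace each $\mu$-stable factor of $M_i$ by a general sheaf of its class, and take the direct sum. This shows that $v_i$ is the class of a homogeneous sheaf. If $q(v_i)>0$, these factors are bricks with $q>0$, so they are exceptional. In that case $v_i=ke$ for an integer $k>0$, where $e$ is the class of a homogeneous exceptional sheaf.

*Step 3: crossing.* Suppose first that $q(v_1),q(v_2)\le0$. A nonzero rank zero class in $\Lambda$ has $q>0$, so $\operatorname{rk}v_2>0$. By Step 1, Proposition 4.3 applies and gives an element $w$. Since $w$ preserves the symmetric form, $\langle wv_1,wv_2\rangle=-m$. Apply Lemma 5.3 to $w\theta$ and $w\eta$, with $a=wv_2$ and $b=wv_1$.

Suppose next that $v_i=ke$ as above. Put $h=m/k$, an integer with $h\ge k$, and take $w=s_e$. Then
$$w\theta=\theta,\qquad(w\eta)(e)=-\eta(e),\qquad wv=v_{3-i}+(h-k)e.$$
If $h=k$, then $wv$ is the class of a homogeneous sheaf, which is $w(\theta+s\eta)$-semistable by (F). If $h>k$, apply Lemma 5.3 to $\theta$ and $w\eta$, with
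$$(a,b)=((h-k)e,\ v_2)\ \text{ if }i=1,\qquad(a,b)=(v_1,\ (h-k)e)\ \text{ if }i=2.$$
Here $-\langle b,a\rangle=h(h-k)$. This is at least $(h-k)^2$, and it is at least $q(a)+q(b)$ because $q(wv)\le0$. The remaining inequality follows from the latter.

*Step 4: the alternative.* If $(v_i,v)=2q(v_i)-m>0$ for some $i$, we use this $i$ in Step 3 and obtain (2). Otherwise both numbers $(v_i,v)$ lie in $[2q(v),0]$, since their sum is $2q(v)$. Then (1) holds with $u=v_1$ if $q(v_1)\le0$, and with $u=e$ if $v_1=ke$. $\square$

*Proof of Theorem 5.1.* We may divide $v$ by a positive integer and apply an element of $\widehat W$. So assume that $v$ is primitive and that $\bar v$ is in the fundamental region. Choose $\theta_0$ in the open set of Lemma 5.2, and put $\theta_t=(1-t)\theta_0+t\theta$.

The points of $H_v$ whose kernel has rank at least three lie in countably many affine subspaces of codimension two. Hence we can choose $\theta_0$ generic and such that $\ker\theta_t$ has rank at most two for $0\le t<1$. Then $\theta_t$ is generic for all but countably many $t$.

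Put $w_0=1$ and $t_0=0$. Given $w_k$, let $t_{k+1}>t_k$ be the largest $t\le1$ such that $w_kv$ is $w_k\theta_t$-semistable. Suppose that $t_{k+1}<1$. By (F), $\ker\theta_{t_{k+1}}$ has rank two. We apply Proposition 5.4 to $w_kv$ and $w_k\theta_{t_{k+1}}$, with $\eta=w_k(\theta-\theta_0)$. It gives an element $w$, and we put $w_{k+1}=ww_k$. We must show that this process reaches $t=1$.

We use the following observation. Fix $B$ and $g\in\widehat W$. Then only finitely many $t\in[0,1]$ satisfy $(g\theta_t)(z)=0$ for some nonzero rank zero class $z$ with $q(z)\le B$. Indeed, there are finitely many possible $\bar z$. Each has finitely many lifts on which some $g\theta_t$ vanishes, because $\theta_t(\delta)=1$. Each lift gives only one $t$, because $(g\theta_0)(z)\ne0$.

Consider a step of type (1), at time $t$. Applying $w_k^{-1}$, we get $u\in\ker\theta_t\setminus\mathbb Qv$ with $q(u)\le1$ and $2q(v)\le(u,v)\le0$. Put $r=\operatorname{rk}v$ and $\lambda=\operatorname{rk}u/r$. Then
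$$q(u-\lambda v)=q(u)-\lambda(u,v)+\lambda^2q(v)\le1+|q(v)|\,(2|\lambda|-\lambda^2)\le1+|q(v)|.$$
The observation, with $z=r(u-\lambda v)$, shows that there are finitely many steps of type (1).

A step of type (2) lowers the positive integer $\operatorname{rk}w_kv$ if $\operatorname{rk}e>0$, and otherwise leaves it unchanged. So if the process were infinite, every step from some index $j$ on would be a reflection in a rank zero class. For $k\ge j$, the element $w_kw_j^{-1}$ would then preserve rank. Thus $w_j\theta_{t_{k+1}}$ would vanish on a rank zero class with $q=1$ for every $k\geq j$. This contradicts the observation.

Hence for some $k$ we have $t_k<1$, and $w_kv$ is $w_k\theta_t$-semistable for all $t\in[t_k,1]$. Take generic $\theta_t$ with $t\to1$. $\square$

## 6. Consequences of Theorem 5.1

We need one analytic input. Fix a stable strongly parabolic Higgs bundle, and vary its weights slightly, keeping their multiplicities fixed and the parabolic degree zero. Then the associated representation varies continuously. This is a special case of a theorem of Kim and Wilkin [KW, Theorem 4.1].

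*Proof of Theorem 1.1.* A rigid $\mathbb V$ has minimal energy, and the theorem holds for it by (K4). Assume that $\mathbb V$ is not rigid. Irreducible unitary local systems have minimal energy, so Lemma 3.3(1) gives one implication.

Suppose that $\mathbb V$ has minimal energy. After a twist, we may assume that no local eigenvalue is $1$. Let $p_i$ be the number of distinct eigenvalues of $C_i$. Let $(E,\varphi)$ be the Higgs bundle of $\mathbb V$, put $v=[E]$, and let $\theta\in H_v$ be the parabolic degree (2.2). Then $\bar v$ is a positive imaginary root. Choose $w$ and $\theta^{(m)}\to\theta$ by Theorem 5.1, and choose weights for $\theta^{(m)}$ converging to those of $E$.

By (F), $(E,\varphi)$ is stable for these weights when $m$ is large. It therefore defines $\mathbb V_m\in\chi^{\rm irr}(v,\theta^{(m)})$, and $\mathbb V_m\to\mathbb V$. The grading and the deformation complex of $(E,\varphi)$ do not depend on the weights, so $\mathbb V_m$ has minimal energy. Let
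$$\Phi_m:\chi^{\rm irr}(v,\theta^{(m)})\to\chi^{\rm irr}(wv,w\theta^{(m)})$$
be the Katz transform of Lemma 3.1. Its target is connected by Proposition 3.4.

A general sheaf of class $wv$ is $w\theta^{(m)}$-semistable. We claim that it is stable. Otherwise it has a subsheaf of class $u=\lambda wv$ with $0<\lambda<1$. Then $v$ is not primitive, so $q(v)<0$ by Proposition 3.4. This gives $\langle u,wv-u\rangle<0$, contrary to (2.1).

So there is a stable parabolic bundle of class $wv$, and the target of $\Phi_m$ has a unitary point [MS, Si]. By the two parts of Lemma 3.3, $\Phi_m(\mathbb V_m)$ is unitary.

The parameters of $\Phi_m$ converge to those of a Katz transform $\Phi$, which depends only on $C$. Apply Lemma 3.2 to each convolution in turn. Along a subsequence, $\Phi_m(\mathbb V_m)$ converges to a representation with the irreducible subquotient $\Phi(\mathbb V)$. The characters of unitary representations of a fixed rank form a compact set. So the semisimplification of the limit is unitary, and hence so is $\Phi(\mathbb V)$. $\square$

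*Proof of Theorem 1.2.* The rigid case follows from (K4). In general, $Y$ is nonempty and compact by [Wu, Theorem 1.1 and §4]. Let $\Phi$ be the transform of Theorem 1.1. By (K2), it is an equivariant isomorphism $\chi(C)\to\chi^{\rm irr}(C')$. The classes $C'$ are elliptic because $\Phi(Y)$ consists of unitary local systems. By Lemma 3.3(1), $\Phi(Y)$ is the set of all irreducible unitary local systems with local monodromy $C'$.

This set is compact, and it is open in the relative $\mathrm U(r')$-character variety. The latter is a moduli space of semistable parabolic bundles, so it is connected. The two are therefore equal.

The moduli space is smooth and projective, since all its points are stable. It is unirational, since a general point is given by a choice of flags on one fixed vector bundle on $\mathbb P^1$. By Serre's theorem [Se], it is simply connected. $\square$

**Example 6.1.** Let $n\ge4$ and $p_i=2$. Let $L$ and $L'$ be parabolic line bundles with opposite flags at every puncture and $\langle L,L'\rangle=0$, and put $v=[L]+[L']$. Then $\langle L',L\rangle=2-n$, and $\theta(L)=0$ is a wall of the unitary polytope. Just beyond it lies the Deroin–Tholozan component $\mathbb P\operatorname{Hom}(L,\tau L')\cong\mathbb P^{n-3}$. Proposition 5.4 reflects in $[L]$ and gives the class $[L']+(n-3)[L]$. This has rank $n-2$, as in [LLL]. For $n=4$ the rank is again two, as in [CL].
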